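\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\RP}{\mathbb{R}\mathrm{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\stage}[2]{\par\medskip\noindent\textbf{#1}\quad\textit{#2}\par\nobreak\smallskip\noindent\ignorespaces}

\title{A short proof of stabilisation for one-sided splittings of $\RP^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By sliding one tube at a time, we give a short proof of the theorem of Bartolini and Rubinstein that a geometrically compressible one-sided Heegaard splitting of $\RP^3$ is stabilised. Neither stable equivalence nor weak reduction is used. Waldhausen's theorem for $S^3$ is not assumed, as it follows from the same lemma.
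\end{abstract}

\maketitle

\section{Introduction}

One-sided Heegaard splittings were introduced by Rubinstein \cite{Ru}. Stabilising such a splitting always makes it geometrically compressible, and Bartolini and Rubinstein \cite{BR} proved the converse for $\RP^3$. Following Waldhausen's treatment of $S^3$ \cite{Wa}, they pass to a common stabilisation with $\RP^2$, stabilise further, and then destabilise while controlling the intersections of four disc systems. The extension to non-Haken manifolds is stated in the preprint \cite{NH} and obtained by Johnson \cite[Corollary 3]{Jo}. His proof uses thin position in a complex of surfaces, together with the theorems of Casson and Gordon \cite{CG} and of Waldhausen.

None of these tools is needed for $\RP^3$. The proof given here rests on one lemma, which removes circles of intersection between the splitting surface and a second surface. Applied to a projective plane, the lemma reduces the problem to $S^3$. Applied to a suitable level sphere in $S^3$, it exhibits a stabilising pair of discs on that sphere. Beyond elementary surface and handlebody topology, we quote only the irreducibility of $S^3$ and $\RP^3$ and the description of a generic path of functions on a surface.

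The proof of the lemma is adapted from the edge-slide proof of Haken's theorem given by Scharlemann and Thompson \cite{ST}, who draw on Johannson and Otal. The observation made here is that a slide moves only an arc, so it is unharmed by the self-intersections that meridian discs have in the one-sided case. The comparison with level spheres comes from Rubinstein and Scharlemann \cite{RS} and Rieck \cite{Ri}, and the tracking of level curves along a path of functions from Hatcher and Thurston \cite{HT}. Two saddles spanning a torus occur in \cite{Ri} as a case to be excluded on the way to a weak reduction. Here they supply the stabilisation directly.

\section{One-sided Heegaard splittings}

In what follows, $M$ is a closed orientable $3$--manifold. We work in the smooth category, which in this dimension is equivalent to the PL one, and round corners without comment.

\begin{defn}
Let $K\subset M$ be a closed connected surface and let $H$ be $M$ cut open along $K$. Call $(M,K)$ a \emph{one-sided Heegaard splitting} if $K$ is non-orientable and $H$ is a handlebody, and a \emph{two-sided Heegaard splitting} if $H$ is a pair of handlebodies. The word \emph{splitting} covers both.
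\end{defn}

Since $\partial H$ double covers $K$, a disc properly embedded in $H$ has embedded interior in $M$, but in the one-sided case its boundary may cross itself on $K$.

\begin{defn}
The surface $K$ is \emph{geometrically compressible} if some noncontractible simple loop on $K$ bounds an embedded disc in $M$.
\end{defn}

\subsection{Stabilisation}

\begin{defn}
A splitting is \emph{stabilised} if $H$ has two meridian discs, each embedded in $M$, that meet in exactly one point, at which their boundaries cross on $K$.
\end{defn}

Such a point is called isolated in \cite{BR}. Any two discs properly embedded in $H$ that are embedded in $M$ and meet in this way are meridian discs, because their boundaries do not separate $K$.

\begin{defn}
A \emph{reducing sphere} is a sphere that meets $K$ transversely in a single circle, where this circle bounds no disc in $K$.
\end{defn}

\begin{lem}\label{lem:reduce}
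If a reducing sphere for $(M,K)$ bounds a ball $B$, then there is a splitting $(S^3,S)$ with $\chi(K)<\chi(S)\le 0$ such that $(M,K)$ is stabilised whenever $(S^3,S)$ is.
\end{lem}

\begin{proof}
The sphere meets $H$ in two discs, so $K$ cuts $B$ into two handlebodies. Capping off $(B,K\cap B)$ with a ball and its equatorial disc therefore gives a splitting $(S^3,S)$. The inequalities hold because neither of the two pieces into which $\partial B$ cuts $K$ is a disc. The cap can be shrunk towards any point of $S$, so a stabilising pair for $S$ can be taken to lie in $B$. It is then a stabilising pair for $K$.
\end{proof}

\subsection{Removing circles of intersection}

\begin{lem}\label{lem:slide}
Let $(M,K)$ be a splitting with no reducing sphere. Let $P\subset M$ be a closed surface and let $G$ be a connected finite graph, possibly a simple loop, such that
\begin{enumerate}
\item[(a)] $P\cap K$ is the disjoint union of $G$ and finitely many circles, and the intersection is transverse away from the vertices of $G$;
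\item[(b)] every component of $P\setminus G$ is an open disc;
\item[(c)] a regular neighbourhood of $G$ in $K$ is non-planar.
\end{enumerate}
Then $K$ can be replaced by an isotopic surface and $P$ by a homeomorphic surface, each agreeing with the original near $G$, so that $P\cap K=G$.
\end{lem}

\begin{proof}
Let $D$ be a union of disjoint properly embedded discs that cut $H$ into balls, transverse to $P$ and missing the vertices of $G$. Regard $D\cap P$ as a compact $1$--manifold in $D$. By a \emph{circle} we mean a component of $P\cap K$ other than $G$. Among all replacements of $K$ and $P$ as in the statement that retain (a)--(c), and all choices of $D$, minimise first the number of circles and then the number of components of $D\cap P$. Suppose that some circle remains.

\stage{Step 1}{No circle bounds a disc in $K$, and $D\cap P$ consists of arcs.}
By (c), a disc in $K$ bounded by a circle misses $G$. So if either assertion fails, an innermost curve bounds a disc $\delta$, in $K$ or in the interior of $D$, with $\delta\cap P=\partial\delta$. By (b), $\partial\delta$ also bounds a disc in $P\setminus G$. Exchange that disc for $\delta$ and push $\delta$ off $K$ or $D$ respectively. This contradicts minimality.

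\stage{Step 2}{No arc of $D\cap P$, together with a subarc of a circle, bounds a disc in $P\setminus G$ whose interior misses $K$.}
Otherwise, an outermost such disc has interior disjoint from $D$. Surgery along it turns one disc of $D$ into two and eliminates the arc. The new system still cuts $H$ into balls: inserting the two new discs subdivides a ball, and deleting the old disc then joins two distinct balls along a disc. Again this contradicts minimality.

Call a circle \emph{innermost} if it bounds a disc in $P\setminus G$ whose interior misses $K$. By Steps 1 and 2, this disc is disjoint from $D$ in $H$.

\stage{Step 3}{There is an innermost circle $c$ such that no arc of $D\cap P$ has both ends on $c$.}
An arc with both ends on an innermost circle, together with a subarc of that circle, bounds a disc $E\subset P\setminus G$ lying outside the circle. If every innermost circle has such an arc, choose $E$ minimal under inclusion. By Step 2, the interior of $E$ contains a circle, hence an innermost one. An arc with both ends on the latter cannot meet $\partial E$, so it gives a smaller disc, a contradiction.

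\stage{Step 4}{Some arc of $D\cap P$ has an end on $c$.}
Let $\Delta\subset P\setminus G$ be the disc bounded by $c$. The circle $c$ has two lifts to $\partial H$, one of which bounds $\Delta$. If no arc ends on $c$, the other lift lies on one of the balls obtained by cutting $H$ along $D\cup\Delta$, and bounds a disc in that ball. This disc and $\Delta$ form a sphere in $M$ meeting $K$ only in $c$. By Step 1 it is a reducing sphere, contrary to hypothesis.

\stage{Step 5}{The circle $c$ can be removed by an isotopy of $K$.}
Among the arcs with an end on $c$, take one, $\beta$, that is outermost in $D$, and let $x$ be its end on $c$. Then $\beta$ cuts off a subdisc $D'\subset D$ containing no other such arc. By Step 3, $D'$ meets $c$ only at $x$. Other intersections of $D'$ with $P$ will not matter.

Thicken $\Delta=\Delta\times\{0\}$ to a thin cylinder $T=\Delta\times[-1,1]$ with $T\cap P=\Delta$ and $T\cap K=c\times[-1,1]$. As $D$ misses $\Delta$ in $H$, the coordinates can be chosen so that $T\cap D'=\{x\}\times[0,1]$. Compress $K$ along $\Delta$ to obtain
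\[
K_1=\bigl(K\setminus (c\times[-1,1])\bigr)\cup\bigl(\Delta\times\{-1,1\}\bigr).
\]
Let $v$ be the centre of $\Delta$, and put $\gamma_-=\{v\}\times[-1,0]$ and $\gamma_+=\{v\}\times[0,1]$. Then $K$ is recovered from $K_1$ by attaching a tube along $\gamma_-\cup\gamma_+$.

Let $r\subset\Delta$ be the radius from $v$ to $x$. View $D'\cup(r\times[0,1])$ as a triangle with apex $v$, whose sides are $\gamma_+$ and $r\cup\beta$ and whose base is a path on $K_1$. The triangle meets $K_1$ only in its base and meets $\gamma_-$ only at $v$. It is embedded in $M$, except that the base may cross itself. Sweep it out by segments $\sigma_t$ from the apex to the base, with $\sigma_0=\gamma_+$ and $\sigma_1=r\cup\beta$. Each segment contains just one point of the base. Hence each $\gamma_-\cup\sigma_t$ is an \emph{embedded} arc in $M$, meeting $K_1$ exactly in its two ends.

Finally, push $r\cup\beta$ slightly off $P$ towards the side on which $\gamma_-$ arrives, shortening $\gamma_-$ and keeping the far end of $\beta$ on $K_1$. The resulting arc misses $P$. Attaching a thin tube to $K_1$ along each arc of the whole family gives an isotopy from $K$ to a surface that coincides with $K_1$ near $P$. This surface agrees with $K$ near $G$ and meets $P$ in $(P\cap K)\setminus c$, contradicting minimality.
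\end{proof}

\subsection{Paths of functions}

We use the following standard consequence of transversality.

\begin{thm}[Cerf \cite{Ce}]\label{thm:cerf}
Every smooth path of real functions on a closed surface can be $C^\infty$--approximated by a path $f_t$ with the following property. Each $f_t$ has finitely many critical points, and each of its levels contains either at most two critical points, all nondegenerate, or a single critical point modelled on $x^3\pm y^2$.
\end{thm}

\section{One-sided Heegaard splittings of $\RP^3$}

The plan is to treat $\RP^3$ and $S^3$ in a single induction. Lemma~\ref{lem:reduce} deals with any splitting that has a reducing sphere. For the others, it remains only to choose $P$ and $G$ in Lemma~\ref{lem:slide}.

\begin{thm}[Bartolini and Rubinstein \cite{BR}]
If $(\RP^3,K)$ is a one-sided Heegaard splitting and $K$ is geometrically compressible, then the splitting is stabilised.
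\end{thm}

\begin{proof}
A noncontractible simple loop on a projective plane in $\RP^3$ can be perturbed to cross that plane exactly once, so it bounds no disc. Thus $K$ is not a projective plane, and it suffices to prove the following.

\stage{Claim}{Let $(M,K)$ be a one-sided splitting of $\RP^3$ or a two-sided splitting of $S^3$. If $\chi(K)\le0$, then $(M,K)$ is stabilised.}
Induct on $-\chi(K)$. Every sphere in $M$ bounds a ball, so by Lemma~\ref{lem:reduce} we may assume that there is no reducing sphere.

\stage{Case (a)}{$M=\RP^3$.}
Let $P$ be a standard projective plane, made transverse to $K$. As $K$ is one-sided, some loop crosses it exactly once. Since $\pi_1(M)=\Z_2$, every noncontractible loop in $M$ must therefore meet $K$. If all curves of $P\cap K$ bounded discs in $P$, then $P\setminus K$ would contain such a loop. Hence some curve $G$ of $P\cap K$ is one-sided in $P$, and $P\setminus G$ is an open disc. Because $M$ is orientable, $G$ also has a M\"obius band neighbourhood in $K$.

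By Lemma~\ref{lem:slide}, we may assume that $P\cap K=G$. The boundary of a thin neighbourhood of $P$ is now a sphere that meets $K$ in the boundary of a M\"obius band. The rest of $K$ is not a disc, since $\chi(K)\le0$. So this is a reducing sphere, contrary to assumption.

\stage{Case (b)}{$M=S^3$.}
Let $V$ and $W$ be the two handlebodies, and take homology and intersection numbers modulo $2$. Since $H_1(S^3)=0$, the boundaries of the meridian discs of $V$ and $W$ span $H_1(K)$. The intersection form of $K$ is nonzero, while meridians of the same handlebody have intersection number zero. So there are meridian discs $d\subset V$ and $d'\subset W$ with $\partial d\cdot\partial d'=1$.

Delete a point away from $K\cup d\cup d'$ and work in $\R^3$. Any disc can be made horizontal by an ambient isotopy. Move $K$ from a position in which $d$ is horizontal to one in which $d'$ is, and let $f_t\colon K\to\R$, $0\le t\le1$, be the resulting height functions. Let $L_t\subset H_1(K)$ be spanned by the \emph{level curves} of $f_t$, that is, the components of its level sets that contain no critical point. Then $[\partial d]\in L_0$ and $[\partial d']\in L_1$. A small perturbation of the height coordinate preserves these two facts and keeps the surfaces embedded, so we may take $f_t$ as in Theorem~\ref{thm:cerf}. Distinct level curves are disjoint, so the intersection form vanishes on each $L_t$. Therefore $L_0\ne L_1$.

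For a given $t$, cut $K$ along one regular level between each two consecutive critical values of $f_t$. Each piece is a regular neighbourhood of a component of a level set. For $u$ near $t$ the chosen values stay regular, so the pieces change only by isotopy, and each level curve of $f_u$ lies in a piece. If all the pieces are planar, it follows that $L_u$ is spanned by the cutting curves, and so $L_u=L_t$. As $L_0\ne L_1$, this cannot happen for every $t$. Hence, in some position of $K$, a component $G$ of a level set has a non-planar piece $N$ as its neighbourhood.

Such a $G$ is neither a point nor a simple loop (with or without a cusp). It is thus a $4$--valent graph whose vertices are $k\le2$ saddles, and $\chi(N)=-k$. But $N$ has positive genus and has boundary both above and below $G$. This forces $k=2$, with one upper and one lower boundary curve, each running alongside all four edges of $G$. Orient the edges so that the upper side is on the left. Around a saddle they then point alternately in and out. An edge from a saddle to itself would therefore have adjacent ends, and a curve of $\partial N$ would run alongside that edge alone. So all four edges join one saddle to the other.

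Let $P$ be the horizontal plane containing $G$, completed to a sphere. By Lemma~\ref{lem:slide}, we may assume that $P\cap K=G$, after shrinking $N$ if necessary. Then $G$ cuts $P$ into four bigons, which are discs properly embedded alternately in $V$ and $W$. Their boundaries $a_1,\dots,a_4$, indexed cyclically, span $H_1(N)$ and sum to zero. If $a_i\cdot a_{i+1}=0$ for all $i$, then also
\[
a_i\cdot a_{i+2}=a_i\cdot(a_{i-1}+a_i+a_{i+1})=0,
\]
which is impossible as $N$ has positive genus. So $a_i\cdot a_{i+1}=1$ for some $i$. These two simple loops have exactly one edge in common, and so must cross along it. After a small isotopy of one bigon within its handlebody, the two bigons meet in a single point, at which their boundaries cross. They form the required stabilising pair.
\end{proof}

\end{document}
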